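\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\AH}{AH}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\Mt}{\widetilde M}

\title[Convex Core Volumes of Punctured Surface Groups]{A Short Proof of the Asymptotics of Convex Core Volumes of Punctured Surface Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be a pseudo-Anosov mapping class of a punctured surface, with mapping torus $M_\psi$. We give a short proof that the convex core of $Q(\psi^{-n}X,\psi^nX)$ has volume $2n\Vol(M_\psi)+O(1)$. For the once-punctured torus and the four-punctured sphere this is a theorem of Masai and Matsuda. Our argument applies to every punctured surface of finite type.
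\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two points $X,Y$ of the Teichm\"uller space $\T(S)$ determine, by simultaneous uniformization, a quasi-Fuchsian manifold $Q(X,Y)$ whose convex core has finite volume. When a pseudo-Anosov map $\psi$ pushes $X$ and $Y$ in opposite directions, this manifold approaches the infinite cyclic cover $\Mt$ of the mapping torus $M_\psi$. Each application of $\psi$ should therefore add about $\Vol(M_\psi)$ to the volume of the core. The following theorem says that the errors do not accumulate.

\begin{thm}\label{thm:main}
Let $S$ be an oriented surface of finite type with at least one puncture, let $\psi$ be a pseudo-Anosov mapping class of $S$, and let $X,Y\in\T(S)$. There is a constant $C=C(\psi,X,Y)$ such that
\[
 \bigl|\Vol\bigl(\core(Q(\psi^{-m}X,\psi^nY))\bigr)-(m+n)\Vol(M_\psi)\bigr|\le C
\]
for all integers $m,n\ge0$. In particular, $Q_n=Q(\psi^{-n}X,\psi^nX)$ satisfies
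\begin{equation}\label{eq:main}
 |\Vol(\core(Q_n))-2n\Vol(M_\psi)|=O(1).
\end{equation}
\end{thm}

For closed surfaces, \eqref{eq:main} is due to Brock--Bromberg \cite{BB16} and Kojima--McShane \cite{KM18}, who use geometric inflexibility. Masai and Matsuda \cite{MM26a} proved it for the once-punctured torus and the four-punctured sphere. These are the cases listed in \cite[Theorem 2.3]{MM26b}, and we know of no earlier proof for other surfaces.

The proof in \cite{MM26a} uses Gu\'eritaud's triangulation of the convex core \cite{Gue09}, which depends on the pleating laminations. It locates these laminations with the help of Keen--Series coordinates, estimates the growth of their intersection numbers, and interpolates between angle structures so that a volume maximization principle can be applied.

We need none of these steps, because we triangulate only $M_\psi$. We straighten its tetrahedra in the quasi-Fuchsian manifold. The volume of an ideal tetrahedron is a concave function of its dihedral angles, so the change in volume is bounded on both sides by expressions linear in the changes of the angles. The angles around an edge add up to $2\pi$ both before and after straightening. Hence all interior terms cancel, and no rate of convergence to $\Mt$ is needed.

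The proof quotes three theorems, which are stated in Section~\ref{sec:prelim}: Thurston's algebraic convergence to $\Mt$, Sullivan's comparison of the conformal boundary with the boundary of the core, and the existence of a geometric ideal triangulation of a finite cover of $M_\psi$. None of them contains a volume estimate or a rate of convergence. For the once-punctured torus, stronger forms of the first and the third are also used in \cite{MM26a}.

Several ideas come from earlier work. Comparing the two volumes through the dihedral angles of ideal tetrahedra is the idea of \cite{MM26a}. Concavity and cancellation along edges are the mechanism of the Casson--Rivin theorem \cite{Riv94,FG11}; we apply it twice, once from each hyperbolic structure, and keep the boundary terms. The division of the core into a long middle and two bounded ends appears in \cite{BB16}, which also reports an argument of McMullen deriving a weaker form of \eqref{eq:main} from the double limit theorem and strong convergence. Straightening is due to Thurston. Brock \cite{Bro03} combined it with homotopies of bounded volume and a degree argument to bound convex core volumes from above.

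\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}\leavevmode

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r@{\quad:\quad}p{9cm}}
$S,\ \Gamma$ & The surface of Theorem~\ref{thm:main} and its fundamental group.\\
$\psi$ & A diffeomorphism of $S$ in a pseudo-Anosov class.\\
$M_\psi,\ \Mt$ & The hyperbolic mapping torus and its cover with group $\Gamma$.\\
$\partial_-Q,\ \partial_+Q$ & The boundary components of the convex core of $Q=Q(X,Y)$ that face $X$ and $Y$, respectively.\\
$v_3$ & The largest volume of an ideal tetrahedron in $\HH$.\\
$\Vol(f)$ & The integral $\int|f^*\omega|$, for a locally Lipschitz map $f$ from a $3$-manifold to a hyperbolic $3$-manifold with volume form $\omega$.
\end{tabular}
\end{center}

\subsection{Mapping tori and quasi-Fuchsian manifolds}

Let $\AH(S)$ be the space of manifolds $Q=\HH/\rho(\Gamma)$, where $\rho\colon\Gamma\to\mathrm{PSL}(2,\mathbb C)$ is discrete and faithful and sends loops around punctures to parabolic elements. Each $Q$ is marked by a homotopy equivalence $S\to Q$ inducing $\rho$, and the topology is that of convergence of representations up to conjugacy. Orientations will not matter, so we allow conjugation by any isometry of $\HH$. The point $\psi Q$ is the manifold $Q$ with its marking precomposed with $\psi^{-1}$. Thus $\psi Q(X,Y)=Q(\psi X,\psi Y)$.

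Write $\Mt=S\times\mathbb R$ and $M_\psi=\Mt/\langle\tau\rangle$, where $\tau(x,t)=(\psi(x),t+1)$ is an isometry. We choose the fibration so that, in small cusp neighborhoods, the fibers are totally geodesic annuli. The marking $\iota(x)=(x,0)$ makes $\Mt$ a point of $\AH(S)$.

From now on $S$ carries the Riemannian metric induced by $\iota$. Its ends are hyperbolic cusps. Hence its area is finite, and the marking of any point of $\T(S)$ is represented by a Lipschitz homeomorphism.

\begin{thm}[Thurston \cite{Thu86}; see also \cite{McM96,Ota96}]\label{thm:conv}
For all $X,Y\in\T(S)$, the manifolds $Q(\psi^{-m}X,\psi^nY)$ converge to $\Mt$ in $\AH(S)$ as $\min\{m,n\}\to\infty$.
\end{thm}

\begin{rmk}
This is the convergence behind Thurston's construction of the hyperbolic metric on $M_\psi$. It is often stated with $m=n$, but the proof does not need this, as we briefly recall. By the double limit theorem \cite[Theorem 4.1]{Thu86}, every sequence with $m,n\to\infty$ has a subsequence converging to some $N$. The ending laminations of $N$ are the two invariant laminations of $\psi$ (see \cite[Theorem 2]{Ohs20} for a general statement), so its limit set is the whole sphere. Each term $Q$ is quasiconformally conjugate to $\psi Q$, with dilatation bounded in terms of the Teichm\"uller distances $d(X,\psi X)$ and $d(Y,\psi Y)$. So $N$ is quasiconformally conjugate to $\psi N$, and the conjugacy is a M\"obius map by Sullivan's rigidity theorem \cite{Sul81}. It extends the holonomy of $N$ to a discrete faithful representation of $\pi_1(M_\psi)$, and Mostow--Prasad rigidity gives $N=\Mt$. For the once-punctured torus, Theorem~\ref{thm:conv} is also a special case of \cite[Theorem B]{Min99}.
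\end{rmk}

If $Q(X,Y)$ is not Fuchsian, its convex core is homeomorphic to $S\times[0,1]$. The following is all that we use about the geometry of its boundary.

\begin{thm}[Sullivan; Epstein--Marden \cite{EM87}]\label{thm:sullivan}
There is a universal constant $K$ such that, for every non-Fuchsian $Q=Q(X,Y)$, there are $K$-bi-Lipschitz homeomorphisms $X\to\partial_-Q$ and $Y\to\partial_+Q$ compatible with the markings. Here $X,Y$ carry their hyperbolic metrics and $\partial_\pm Q$ their path metrics.
\end{thm}

\subsection{Ideal tetrahedra}

An ideal tetrahedron in $\HH$ is \emph{non-degenerate} if its vertices do not lie on a circle. A \emph{geometric ideal triangulation} of a finite-volume hyperbolic $3$-manifold is a decomposition into finitely many non-degenerate ideal tetrahedra glued face to face.

\begin{thm}[Luo--Schleimer--Tillmann, {\cite[Theorem 1]{LST08}}]\label{thm:lst}
Every non-compact complete hyperbolic $3$-manifold of finite volume has a finite cover with a geometric ideal triangulation.
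\end{thm}

For once-punctured torus bundles no cover is needed \cite{Gue06}.

Given a horosphere at each vertex of an ideal tetrahedron, the \emph{length} $\ell_e$ of an edge $e$ is the signed distance between the horospheres at its ends. It is negative when the horoballs overlap. The next lemma combines concavity of the volume with the Schl\"afli formula. Both are well known \cite{Riv94}, and we include the computation.

\begin{lem}\label{lem:tangent}
Let $\Delta,\Delta'$ be non-degenerate ideal tetrahedra, with dihedral angles $\theta_e,\theta'_e$ at corresponding edges. Let $\ell_e$ be the six edge lengths of $\Delta$ for any choice of horospheres. Then
\[
 \Vol(\Delta')-\Vol(\Delta)\le\frac12\sum_e\ell_e\,(\theta_e-\theta'_e).
\]
\end{lem}

\begin{proof}
In the upper half-space, put the vertices of $\Delta$ at $z_0=\infty,z_1,z_2,z_3$, with the horosphere at $\infty$ at height $1$. Let $d_i$ be the diameter of the horosphere at $z_i$, and let $\alpha_i$ be the angle of the Euclidean triangle $z_1z_2z_3$ at $z_i$. For $\{i,j,k\}=\{1,2,3\}$, the opposite edges $0i$ and $jk$ both have dihedral angle $\alpha_i$. By the law of sines,
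\[
 \ell_{0i}+\ell_{jk}=\log\frac1{d_i}+\log\frac{|z_j-z_k|^2}{d_jd_k}=2\log(2\sin\alpha_i)+c,
\]
with $c$ independent of $i$. Since $\sum\alpha_i=\sum\alpha_i'=\pi$, the right-hand side of the lemma equals $-\sum_i\log(2\sin\alpha_i)(\alpha'_i-\alpha_i)$.

This is the derivative at $\alpha$, in the direction $\alpha'-\alpha$, of the volume function $V(\alpha)=-\sum_i\int_0^{\alpha_i}\log(2\sin t)\,dt$ \cite{Mil82}. So it suffices to see that $V$ is concave on the set $\{\alpha_i>0,\ \sum\alpha_i=\pi\}$. In the coordinates $\alpha_1,\alpha_2$, the Hessian of $-V$ is
\[
 \begin{pmatrix}\cot\alpha_1+\cot\alpha_3&\cot\alpha_3\\ \cot\alpha_3&\cot\alpha_2+\cot\alpha_3\end{pmatrix}.
\]
Its determinant is $1$ and its first entry is $\sin\alpha_2/(\sin\alpha_1\sin\alpha_3)>0$, so it is positive definite.
\end{proof}

\section{Straightened volume versus the volume of the mapping torus}\label{sec:middle}

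In this section we assume that $M_\psi$ has a geometric ideal triangulation. We lift it to $\Mt=\HH/\Gamma$ and to $\HH$.

\subsection*{Strategy of the proof}
The region $R=S\times[a,b]\subset\Mt$, for integers $a<b$, has volume $(b-a)\Vol(M_\psi)$. We map it into $\core(Q)$ by straightening tetrahedra, and show that this changes its volume by an amount bounded independently of $b-a$. In Section~\ref{sec:core} we join the two ends of this map to the boundary of the core, by homotopies of bounded volume.

\subsection{The straightening map}

Let $Q=\HH/\rho(\Gamma)\in\AH(S)$. The stabilizer in $\Gamma$ of an ideal vertex $p$ is generated by a loop $\gamma_p$ around a puncture. Assign to $p$ the fixed point of $\rho(\gamma_p)$, together with the horosphere on which $\rho(\gamma_p)$ translates by distance $1$. These data are $\rho$-equivariant and depend continuously on $\rho$.

Each tetrahedron $\Delta$ of $\Mt$ thus gives a possibly degenerate ideal tetrahedron $\Delta^Q$, with vertices in the limit set of $\rho(\Gamma)$. Each edge $e$ of $\Mt$ gets a length $\ell^Q_e$, which is the same in all tetrahedra containing $e$. For $Q=\Mt$ we recover $\Delta$, and we write $\ell_e$ for the length.

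When $\Delta^Q$ is non-degenerate, we define a homeomorphism $h\colon\Delta\to\Delta^Q$, working in $\HH$. In the hyperboloid model, each horosphere is $\{x:\langle x,u\rangle=-1\}$ for a unique null vector $u$. Define the barycenter of an edge, face or tetrahedron to be the normalized sum of the vectors at its vertices. Barycentric subdivision cuts each of $\Delta$ and $\Delta^Q$ into $24$ cones, each with an ideal apex and a compact triangular base. Map each base to its counterpart by the linear map matching their vertices, followed by normalization. To extend over the cone, use upper half-space coordinates in the source and the target, with the apex at $\infty$ and its horosphere at height $1$, and put
\[
 h\bigl(x+(0,0,s)\bigr)=h(x)+(0,0,s)\qquad(x\text{ in the base},\ s\ge0).
\]
Since the base is compact, this map has bounded Euclidean derivative and changes heights by a bounded factor. It is therefore Lipschitz in the hyperbolic metric, with a constant that is locally bounded in $\rho$.

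The construction is equivariant, and on each face it uses only the data at the vertices of that face. So these maps fit together to a map $h_Q$ into $\core(Q)$, defined on the union of the tetrahedra $\Delta$ of $\Mt$ for which $\Delta^Q$ is non-degenerate. By equivariance, $h_Q\circ\iota$ is homotopic to the marking of $Q$ whenever it is defined.

A lift $\tilde\tau$ of $\tau$ to $\HH$ acts on $\Gamma$ by conjugation as $\psi_*$, so $\gamma_{\tilde\tau p}=\psi_*(\gamma_p)^{\pm1}$. Hence the data assigned to $\tilde\tau p$ by $\rho$ are those assigned to $p$ by $\rho\circ\psi_*$, the holonomy of $\psi^{-1}Q$. Also $\tilde\tau$ permutes the horospheres of $\Mt$. Consequently, for $k\in\mathbb Z$,
\begin{equation}\label{eq:shift}
 (\tau^k\Delta)^Q=\Delta^{\psi^{-k}Q},\qquad
 \ell^Q_{\tau^ke}=\ell_e^{\psi^{-k}Q},\qquad
 h_Q\circ\tau^k=h_{\psi^{-k}Q}.
\end{equation}

\begin{lem}\label{lem:stable}
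There are a neighborhood $U$ of $\Mt$ in $\AH(S)$ and a constant $L$ with the following property. Let $a<b$ be integers, let $R=S\times[a,b]$, and suppose that $\psi^{-k}Q\in U$ for all integers $k\in[a,b]$. Then:
\begin{enumerate}
\item For every tetrahedron $\Delta$ meeting $R$, the tetrahedron $\Delta^Q$ is non-degenerate, $h_Q$ is $L$-Lipschitz on $\Delta$, and $|\ell_e|,|\ell_e^Q|\le L$ for all edges $e$ of $\Delta$.
\item The Jacobian of $h_Q$ has the same sign on all these tetrahedra.
\item Around every edge meeting $R$, the dihedral angles of the tetrahedra $\Delta^Q$ add up to $2\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:shift} it suffices to treat $R=S\times[0,1]$ and $Q\in U$. The signs in (2) for consecutive regions $S\times[k-1,k]$ and $S\times[k,k+1]$ will agree, since some tetrahedron meets both.

In small cusp neighborhoods, $R$ and all tetrahedra are unions of geodesic rays running from the boundary of the neighborhood into the cusp. So a tetrahedron that meets $R$ meets the compact part of $R$ outside these neighborhoods, and there are only finitely many such tetrahedra.

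If $\rho$ is close to the holonomy of $\Mt$, their vertices and horospheres move only slightly. They remain non-degenerate and keep their orientations, which gives (1) and (2). If an edge meets $R$, so do all tetrahedra around it. Their images are coherently oriented and close up around a geodesic of $\HH$, so the angle sum is a multiple of $2\pi$. It is close to $2\pi$, hence equal to $2\pi$.
\end{proof}

\subsection{Cancellation along edges}

The next proposition is the main step. Let $\kappa$ be the number of tetrahedra that meet $S\times\{0\}$.

\begin{prop}\label{prop:middle}
Under the hypotheses of Lemma~\ref{lem:stable},
\[
 \bigl|\Vol(h_Q|_R)-(b-a)\Vol(M_\psi)\bigr|\le C_0:=2\kappa(v_3+3\pi L).
\]
\end{prop}

\begin{proof}
Let $\mathcal A$ be the finite set of tetrahedra meeting $R$, and put
\[
 W=\sum_{\Delta\in\mathcal A}\Vol(\Delta),\qquad W^Q=\sum_{\Delta\in\mathcal A}\Vol(\Delta^Q).
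\]
At most $2\kappa$ members of $\mathcal A$ meet $\partial R$, and the others are contained in $R$. Hence both $W-\Vol(R)$ and $W^Q-\Vol(h_Q|_R)$ lie in $[0,2\kappa v_3]$. It remains to show that $|W^Q-W|\le6\pi\kappa L$.

For an edge $e$ of $\Mt$, let $\Theta_e$ be the sum of the dihedral angles at $e$ of the tetrahedra $\Delta\in\mathcal A$. Let $\Theta^Q_e$ be the corresponding sum for the tetrahedra $\Delta^Q$. Apply Lemma~\ref{lem:tangent} to the pairs $(\Delta,\Delta^Q)$ and $(\Delta^Q,\Delta)$, and sum over $\mathcal A$. This gives
\[
 \frac12\sum_e\ell^Q_e\,(\Theta_e-\Theta^Q_e)\ \le\ W^Q-W\ \le\ \frac12\sum_e\ell_e\,(\Theta_e-\Theta^Q_e).
\]
If $e$ meets $R$, then $\Theta_e=2\pi=\Theta_e^Q$ by Lemma~\ref{lem:stable}(3). If $e$ does not meet $R$, then every $\Delta\in\mathcal A$ containing $e$ meets $\partial R$. Those tetrahedra have at most $12\kappa$ dihedral angles in all, and each angle changes by less than $\pi$. Thus $\sum_e|\Theta_e-\Theta_e^Q|\le12\pi\kappa$, and the claim follows from Lemma~\ref{lem:stable}(1).
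\end{proof}

\section{The volume of the convex core}\label{sec:core}

We now prove the main theorem in the following form.

\begin{thm}\label{thm:triangulated}
Suppose that $M_\psi$ has a geometric ideal triangulation. Then, for all $X,Y\in\T(S)$,
\[
 \Vol\bigl(\core(Q(X,\psi^nY))\bigr)=n\Vol(M_\psi)+O(1)\qquad(n\to\infty).
\]
\end{thm}

The general statement follows by passing to a finite cover.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:triangulated}]
The manifold $Q(\psi^{-m}X,\psi^nY)$ is isometric to $Q(X,\psi^{m+n}Y)$, so we may take $m=0$. Let $M'$ be a connected cover of $M_\psi$ given by Theorem~\ref{thm:lst}. It is the mapping torus of a lift $\psi'$ of some power $\psi^k$, $k\ge1$, to a connected cover $S'\to S$ of finite degree $d$. The class of $\psi'$ is pseudo-Anosov, and $\Vol(M')=dk\Vol(M_\psi)$.

Write $Z'\in\T(S')$ for the lift of $Z\in\T(S)$. A Kleinian group has the same limit set as its subgroups of finite index, so $\core(Q(X',Z'))$ is a $d$-fold cover of $\core(Q(X,Z))$. For $n=kq+r$ with $0\le r<k$, Theorem~\ref{thm:triangulated} gives
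\begin{align*}
 d\,\Vol\bigl(\core(Q(X,\psi^nY))\bigr)
 &=\Vol\bigl(\core(Q(X',(\psi')^q(\psi^rY)'))\bigr)\\
 &=qdk\Vol(M_\psi)+O(1).
\end{align*}
Since $r$ takes only finitely many values, the theorem follows.
\end{proof}

\subsection{Homotopies of bounded volume}

The following is a variant of the classical estimate for straight simplices in negative curvature. The bound does not involve the distance between the two maps, so it needs no separate argument in the cusps.

\begin{lem}\label{lem:homotopy}
Let $Q\in\AH(S)$, and let $f_0,f_1\colon S\to\core(Q)$ be homotopic $B$-Lipschitz maps. They are joined by a locally Lipschitz homotopy $H\colon S\times[0,1]\to\core(Q)$ such that every $H(\cdot,t)$ is $B$-Lipschitz and
\[
 \Vol(H)\le2B^2\Area(S).
\]
\end{lem}

\begin{proof}
Lift $f_0,f_1$ to maps into $\HH$ that are equivariant for the same homomorphism. Let $H(x,\cdot)$ run at constant speed along the geodesic segment from $f_0(x)$ to $f_1(x)$. These segments lie in the convex hull of the limit set, so $H$ descends to a locally Lipschitz homotopy in $\core(Q)$. By convexity of the distance function, every $H(\cdot,t)$ is $B$-Lipschitz.

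Both $f_0$ and $f_1$ are differentiable at almost every $x$. Fix such an $x$, and let $D$ be the length of its segment. If $D=0$, then $H^*\omega$ vanishes along $\{x\}\times[0,1]$. Otherwise, a unit tangent vector at $x$ gives a Jacobi field along the segment, of norm at most $B$ at both ends. At distance $s$ from $f_0(x)$, its normal component has norm at most
\[
 B\,\frac{\sinh(D-s)+\sinh s}{\sinh D}\le B\,(e^{-s}+e^{s-D}).
\]
Only normal components contribute to the Jacobian of $H$. The integral of its absolute value over $\{x\}\times[0,1]$ is therefore at most
\[
 B^2\int_0^D(e^{-s}+e^{s-D})^2\,ds\le2B^2\int_0^D\bigl(e^{-2s}+e^{2(s-D)}\bigr)\,ds\le2B^2.
\]
Now integrate over $S$.
\end{proof}

\subsection{A map of degree one onto the core}

\begin{proof}[Proof of Theorem~\ref{thm:triangulated}]
Let $U$ and $L$ be as in Lemma~\ref{lem:stable}. By Theorem~\ref{thm:conv}, there is an integer $a\ge0$ such that $Q(\psi^{-i}X,\psi^jY)\in U$ for all $i,j\ge a$. For $n>2a$, put
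\[
 Q=Q(X,\psi^nY),\qquad b=n-a,\qquad R=S\times[a,b].
\]
Then $\psi^{-k}Q=Q(\psi^{-k}X,\psi^{n-k}Y)\in U$ for $a\le k\le b$, so Lemma~\ref{lem:stable} and Proposition~\ref{prop:middle} apply. In particular $Q$ is not Fuchsian, since its limit set contains the vertices of a non-degenerate tetrahedron.

The two ends of $h_Q|_R$ are the $L$-Lipschitz maps
\[
 f_-=h_Q\circ\tau^a\circ\iota,\qquad f_+=h_Q\circ\tau^b\circ\iota.
\]
By \eqref{eq:shift}, they are homotopic to the markings of
\[
 \psi^{-a}Q=Q(\psi^{-a}X,\psi^{b}Y)\qquad\text{and}\qquad\psi^{-b}Q=Q(\psi^{-b}X,\psi^{a}Y),
\]
respectively. The points $\psi^{-a}X$ and $\psi^aY$ do not depend on $n$. Fix Lipschitz homeomorphisms $S\to\psi^{-a}X$ and $S\to\psi^aY$ representing their markings, and compose them with the maps given by Theorem~\ref{thm:sullivan} for $\psi^{-a}Q$ and $\psi^{-b}Q$. We obtain $B$-Lipschitz homeomorphisms
\[
 g_\pm\colon S\to\partial_\pm Q
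\]
homotopic to $f_\pm$, where $B\ge L$ is independent of $n$.

Let $H_\pm$ be the homotopies between $f_\pm$ and $g_\pm$ given by Lemma~\ref{lem:homotopy}. Attaching them to the two ends of $h_Q|_R$ gives a locally Lipschitz, $\pi_1$-injective map
\[
 G\colon S\times[a-1,b+1]\longrightarrow\core(Q).
\]
This map is proper. Indeed, a point far out in a cusp of the domain lies on a short essential horocycle in its level surface. By the Lipschitz bounds on $h_Q$ and $H_\pm(\cdot,t)$, its image lies on a short essential loop in $Q$. But the injectivity radius of $Q$ has a positive lower bound on every compact set.

The map $G$ sends the two boundary components of its domain homeomorphically onto the two boundary components of $\core(Q)$. Its degree is therefore $\pm1$. The form $G^*\omega$ is integrable by Proposition~\ref{prop:middle} and Lemma~\ref{lem:homotopy}. Almost every point of the core has signed number of preimages equal to the degree, so the area formula gives
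\[
 \Vol(\core(Q))=\Bigl|\int G^*\omega\Bigr|.
\]
By Lemma~\ref{lem:stable}(2), we have $|\int_RG^*\omega|=\Vol(h_Q|_R)$. Hence
\[
 \bigl|\Vol(\core(Q))-\Vol(h_Q|_R)\bigr|\le\Vol(H_-)+\Vol(H_+)\le4B^2\Area(S).
\]
Since $b-a=n-2a$, Proposition~\ref{prop:middle} now yields
\[
 \bigl|\Vol(\core(Q))-n\Vol(M_\psi)\bigr|\le2a\Vol(M_\psi)+C_0+4B^2\Area(S).
\]
The right-hand side does not depend on $n$.
\end{proof}

\end{document}
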